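\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{Calibrating double diffractive Higgs production at the LHC\\ without a Pomeron model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Predictions for inclusive double diffractive Higgs boson production can be normalized to dijet data, but the result depends on the color state assumed for the fusing gluons. The factorizable and non-factorizable Pomeron models differ by a factor 8 for this reason. We leave the color state arbitrary at a low scale $Q_0$ and resum the radiation above it. We find a combination of the dijet rates at two scattering angles which reproduces the Higgs rate with the leading color correlation cancelled identically. We bound the remainder in closed form, and show that no dijet calibration can improve on its order. For unpolarized partons, $Q_0=1.5$ GeV and luminosities that do not decrease under gluon evolution, the remaining model dependence lies between $-5\%$ and $+9\%$. Radiation also reduces the factor 8 to at most 1.9. The hard processes are treated at lowest order, and the evolution with one-loop kernels.
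\end{abstract}

\section{Double Diffractive Hard Production and the Color of the Fusing Gluons}

With forward proton detectors at the LHC, one can look for the reaction $pp\to p+HX+p$, where the Higgs boson and other central particles are produced between two intact protons. The rate of this inclusive double Pomeron exchange (DPE) process depends on soft physics that cannot be computed at present. It is therefore natural to take its normalization from the much larger DPE dijet rate.

Boonekamp, Peschanski and Royon \cite{bpr} did so in an inclusive extension of the Bialas--Landshoff model \cite{bl}. From Tevatron dijets they obtained about 160 fb at the LHC for $M_H=120$ GeV, with a parameter uncertainty of a factor 4. Their two gluons form a color singlet. As they point out, this makes the Higgs to dijet ratio 8 times larger than in the factorizable model \cite{cfh}, where the two colors are uncorrelated.

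Other calculations also choose one of these two states. The factorizable one has been carried to next-to-leading order \cite{gds}. It gives 1.2--3.7 fb at 14 TeV for proton momentum losses below 5\%, with an overall uncertainty near a factor 5. Khoze, Martin and Ryskin \cite{kmr1,kmr2} estimate 50 fb from a color singlet mechanism, and argue that both mechanisms contribute to the dijet data. For exclusive production, they observe that soft uncertainties drop out if the dijets are measured at the Higgs mass \cite{kmr2}. We use this idea. In the inclusive case, however, it leaves the factor 8 untouched. Recent factorization theorems cover $ep$ diffraction and forward $pp$ scattering \cite{scet}, but we know of none that fixes the color state in central hard production.

In this paper we give a calibration that holds for an arbitrary color state. Several of its tools are known. The Sudakov suppression of color correlations was found in double parton scattering \cite{ma,mw}, where the evolution kernels are known \cite{dfp}. The same structure governs inclusive electroweak double logarithms \cite{ccc}. The color algebra of a gluon pair has been used for its propagation in a plasma \cite{zakharov}, and the angular dependence of its color content for energy loss in nuclei \cite{acp}. To our knowledge, the identity (\ref{identity}), the resulting calibration (\ref{calib}), the bounds (\ref{boundE}) and (\ref{boundA}), and the optimality statement are new.

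The paper is organized as follows. Section \ref{form} gives the cross-sections for a general color state and solves its evolution. Section \ref{pred} derives the calibration and its accuracy. Section \ref{param} examines the dependence on the starting scale and on gluon polarization. Section \ref{compare} compares the models. Section \ref{adv} discusses the advantages and limits of the method, and Section \ref{summary} is a summary.

\section{Correlated {\it vs.} uncorrelated gluons}
\label{form}

\subsection{Cross-sections for a general color state}

We work under three assumptions.

{\bf i)} The heavy system, of mass $M$ and rapidity $y$, comes from one hard collision of two partons with momentum fractions $x_{1,2}=Me^{\pm y}/\sqrt s$. No veto is imposed on central radiation.

{\bf ii)} The dynamics specific to diffraction, including screening gluons and rescattering, acts below a transverse momentum $Q_0\ll M$. It supplies a non-negative, flavour-diagonal density matrix $\rho(x_1,x_2;Q_0)$ for the two partons, integrated over the chosen proton acceptance. This matrix need not factorize, either in color or in $x_1,x_2$.

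{\bf iii)} The partons are unpolarized, as in \cite{bpr,cfh,gds}. We relax this in Section \ref{spin}.

Two gluons can be in the color representations
\[
r=(1,\ 8_s,\ 8_a,\ 10,\ 27),\qquad d_r=(1,8,8,20,27),\qquad C_r=(0,3,3,6,8).
\]
Here $10$ stands for $10\oplus\overline{10}$, and $d_r$ and $C_r$ are the dimensions and Casimirs. With $P_r$ the projectors, we write an operator $\sum_r\cO(r)P_r$ as the list of its five values. We need
\begin{equation}
\hat H=(64,0,0,0,0),\qquad
\hat A=\tfrac{32}{3}\left(1,\tfrac14,0,0,\tfrac19\right),\qquad
\hat B=(0,0,8,0,0).
\label{ops}
\end{equation}
Each has color average 1. Let $H=\Tr\,\hat H\rho$, $A=\Tr\,\hat A\rho$ and $B=\Tr\,\hat B\rho$, where $\rho$ is the two-gluon matrix at the hard scale. It is normalized so that $\Tr\rho$ is the luminosity per unit $M^2$ and $y$.

The lowest order cross-sections, derived in the Appendix, are
\begin{eqnarray}
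\frac{d\sigma_H}{dy}&=&\frac{G_F\,\alpha_s^2M_H^2|F|^2}{288\sqrt2\,\pi}\;H,
\label{higgs}\\
D(c)\equiv\frac{(1-c^2)^2}{(3+c^2)^2}\,\frac{M\,d\sigma_{gg\to gg}}{dM\,dy\,dc}
&=&\frac{9\pi\alpha_s^2}{8}\,\left(3A+c^2B\right).
\label{dijet}
\end{eqnarray}
Here $c=|\cos\theta|$ in the dijet rest frame, and $F$ is the top loop form factor, equal to 1 for an infinitely heavy top.

Uncorrelated gluons have $H=A=B$. For a singlet pair the Higgs to dijet ratio is larger, by a factor $H/A=6$ at $c=0$ and $4H/(3A+B)=8$ as $c\to1$. The latter is the factor found in \cite{bpr}. For the other four representations the Higgs rate vanishes. Without radiation, therefore, dijets give no lower bound on it.

\subsection{Color rotation by radiation}

Let $T_1,T_2$ be the color charges of the incoming gluons. Emission from gluon 1, summed over the emitted color, acts on an operator as
\begin{equation}
\cT\cO=\tfrac13\,T_1^a\,\cO\,T_1^a=\cO-\tfrac16\,[T_1^a,[T_1^a,\cO]] .
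\label{T}
\end{equation}
For a color invariant $\cO$ one has $[T_2^a,\cO]=-[T_1^a,\cO]$, so emission from gluon 2 acts in the same way.

The same evolution applies to the Higgs boson and to dijets, although the latter carry color. To see this, let ${\cal M}$ be the hard amplitude, put $\cO={\cal M}^\dagger{\cal M}$, and add one soft gluon. Suppose first that it is attached to at least one outgoing parton $f$. The real and virtual terms then have the same color operator, either ${\cal M}^\dagger T_f\!\cdot\!T_{f'}{\cal M}$ or ${\cal M}^\dagger T_f^a{\cal M}\,T_i^a+{\rm h.c.}$ They have opposite eikonal integrals, and cancel in the absence of a veto. Final state Coulomb phases cancel by unitarity.

If the gluon connects the two incoming partons, with eikonal weight $w$, the real and virtual terms add up to
\begin{equation}
w\left(-T_1^a\cO T_2^a-T_2^a\cO T_1^a+\{T_1\!\cdot\!T_2,\cO\}\right)
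=w\,[T_1^a,[T_2^a,\cO]]=6w\,(\cT-1)\,\cO .
\end{equation}
The initial state Coulomb term is proportional to $[T_1\!\cdot\!T_2,\cO]$. It vanishes because $T_1\!\cdot\!T_2=(C_r-6)/2$ commutes with every invariant operator. The result is again invariant, so the argument iterates over emissions ordered in transverse momentum $k$.

Collinear emission has the same color structure. On each leg, the real term $R$ is thus multiplied by $\cT$, and the virtual term $V$ is not. Assigning each emission to the leg in whose hemisphere it lies restricts the splitting variable to $z<1-k/M$, as in exclusive production \cite{cf}. Up to powers of $k/M$,
\[
V=\int_0^{1-k/M}\!dz\,zP_{gg}(z)=6\ln\frac{\mu}{k},\qquad \mu=Me^{-11/12}.
\]
Writing $\cT R-V=\cT(R-V)-(1-\cT)V$, we obtain
\begin{equation}
\frac{\partial\rho}{\partial\ln k^2}=\frac{\alpha_s(k)}{2\pi}
\left[\cT\,(\cP_1+\cP_2)-12\ln\frac{\mu}{k}\,(1-\cT)\right]\rho ,
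\label{evol}
\end{equation}
where $\cP_i$ is convolution in $x_i$ with the pure gluon ($n_f=0$) DGLAP kernel. We evolve up to $k=\mu$.

Equation (\ref{evol}) describes the histories in which both legs remain gluons. We have dropped the loss to $g\to q\bar q$, which multiplies all of them by a common factor. Histories containing quarks are included in Section \ref{accuracy}.

\subsection{Solution of the evolution}

The five projectors span the invariant operators that are even under gluon exchange and under charge conjugation. Hence $\cT$ acts on them as a matrix, $(\cT\cO)(r)=\sum_{r'}W_{rr'}\cO(r')$, with $W_{rr'}=\Tr(P_r\,\cT P_{r'})/d_r$. Its rows sum to 1, and $d_rW_{rr'}=d_{r'}W_{r'r}$. Two further facts determine it.

First, put $U=T_1-T_2$. Since $(T_1+T_2)\cdot U=0$, one has $\cT P_r=(C_rP_r+U^aP_rU^a)/12$. The operator $U$ reverses the exchange symmetry. So $W_{rr}=C_r/12$, and every other transition connects $\{1,8_s,27\}$ with $\{8_a,10\}$.

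Second, take a normalized color state $\psi^{ab}$ and emit a gluon of color $e$ from leg 1. The overlap with the $8_a$ state $f^{ca'b}/\sqrt3$ is $\frac13f^{ca'b}(T^e)_{a'a}\psi^{ab}$. Up to a phase this is $\frac13(T_1\!\cdot\!T_2\,\psi)^{ec}$, so that $W_{r,8_a}=(C_r-6)^2/36$. It follows that
\begin{equation}
W=\begin{pmatrix}
0&0&1&0&0\\
0&1/4&1/4&1/2&0\\
1/8&1/4&1/4&0&3/8\\
0&1/5&0&1/2&3/10\\
0&0&1/9&2/9&2/3
\end{pmatrix}.
\end{equation}
Besides the constant vector, with eigenvalue $\lambda=1$, we need three eigenvectors:
\begin{equation}
\begin{array}{ll}
\phi_8=(2,\ \frac15,\ 1,\ -\frac25,\ -\frac2{15}),&\lambda=\frac12,\\[3pt]
\phi_{10}=(1,\ -\frac25,\ 0,\ \frac15,\ -\frac1{15}),&\lambda=0,\\[3pt]
\phi_{27}=(1,\ \frac15,\ -\frac13,\ -\frac1{15},\ \frac7{135}),\quad&\lambda=-\frac13 .
\end{array}
\label{eigen}
\end{equation}
By (\ref{T}), $6(1-\lambda)=3,6,8$ is the Casimir of the operator under a color rotation of one leg alone, which explains the labels. With these eigenvalues, (\ref{evol}) agrees leg by leg with the one-loop evolution of color correlated double parton distributions, Eqs.~(2.10), (2.19) and (2.28) of \cite{dfp}, at $x\sqrt\zeta=M$.

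The input enters only through the five non-negative functions $f_r=\Tr\,P_r\rho(Q_0)$. Let
\[
L_r(\tau)=e^{\tau(\cP_1+\cP_2)}f_r
\]
be their ordinary gluon evolution, evaluated at the $x_1,x_2$ of interest. Define
\begin{equation}
\bar\tau=\int_{Q_0^2}^{\mu^2}\frac{dk^2}{k^2}\,\frac{\alpha_s(k)}{2\pi},\qquad
S=\frac6\pi\int_{Q_0^2}^{\mu^2}\frac{dk^2}{k^2}\,\alpha_s(k)\ln\frac\mu k .
\label{S}
\end{equation}
All operators in (\ref{evol}) commute. For an eigenvector $\phi$ with eigenvalue $\lambda$, the solution is therefore
\begin{equation}
\Tr\,\phi\,\rho(\mu)=e^{-(1-\lambda)S}\sum_r\phi(r)\,L_r(\lambda\bar\tau).
\label{solution}
\end{equation}

\section{Predictions for DPE Higgs boson production}
\label{pred}

\subsection{The two-angle calibration}

One checks entry by entry from (\ref{ops}) and (\ref{eigen}) that
\begin{equation}
\begin{array}{l}
\hat H=1+8\,\phi_8+20\,\phi_{10}+27\,\phi_{27},\\[2pt]
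\hat A=1+\frac43\,\phi_8+7\,\phi_{27},\\[2pt]
\hat B=1+4\,\phi_8-9\,\phi_{27}.
\end{array}
\label{expand}
\end{equation}
The octet term decays most slowly, and it affects the Higgs boson six times more than dijets at $90^\circ$. The eigenvalue $\frac12$ is in fact doubly degenerate, with $f$-type and $d$-type octets. However, all three operators contain the same combination $\phi_8$. Two dijet observables are then enough to reproduce both the uncorrelated term and the whole octet term:
\begin{equation}
\hat E\equiv\tfrac12\,(5\hat B-3\hat A)=1+8\phi_8-33\phi_{27},\qquad
\hat H=\hat E+20\,\phi_{10}+60\,\phi_{27}.
\label{identity}
\end{equation}

By (\ref{dijet}), $E=\Tr\,\hat E\rho$ is measured by the dijet rates at any two angles. A convenient choice is $c=0$ and $c_*=\sqrt{5/6}$. At $M=M_H=125$ GeV, the second corresponds to jets of 26 GeV transverse momentum separated by 3.1 units of rapidity. For dijets with the same mass, rapidity and proton acceptance as the Higgs boson, (\ref{higgs}) and (\ref{dijet}) give
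\begin{equation}
\boxed{\ \frac{d\sigma_H}{dy}=\kappa\left[3D(c_*)-\frac72\,D(0)\right]\frac HE\ },\qquad
\kappa=\frac{G_FM_H^2|F|^2}{324\sqrt2\,\pi^2}\simeq4.3\times10^{-5},
\label{calib}
\end{equation}
where $|F|^2=1.066$. The conventional calibration, with a single dijet rate, reads
\begin{equation}
\frac{d\sigma_H}{dy}=\frac\kappa3\,D(0)\,\frac HA .
\label{single}
\end{equation}
Pomeron fluxes, slopes, parton densities and gap survival enter these formulae only through $H/E$ and $H/A$. We now bound both ratios.

\subsection{Accuracy for an arbitrary color state}
\label{accuracy}

Some condition on the $x$ dependence is necessary. In the exclusive limit, for instance, there is no phase space for radiation and no color is rotated. We require only a lower bound on the scaling violations: for some constant $g$ and each $r$,
\begin{equation}
e^{g\tau}L_r(\tau)\ \mbox{ is non-negative and non-decreasing for }\ -\bar\tau/3\le\tau\le\bar\tau .
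\label{growth}
\end{equation}
The case $g=0$ is that of luminosities which do not decrease under pure gluon evolution. Put
\[
q=e^{-(S-g\bar\tau)/2}.
\]

\medskip\noindent{\bf Main result.} {\it Assume (\ref{growth}) and $q\le1/6$. For every color state at $Q_0$, and with any quark input and quark-gluon mixing,}
\begin{equation}
1-\frac{8q^2}{1+\frac85q}\ \le\ \frac HE\ \le\ 1+\frac{20q^2+60q^{8/3}}{1+16q-33q^{8/3}} .
\label{boundE}
\end{equation}
{\it For the pure gluon cascade one also has}
\begin{equation}
\frac{1-\frac{16}5q}{1-\frac8{15}q}\ \le\ \frac HA\ \le\ \frac{1+16q+20q^2+27q^{8/3}}{1+\frac83q+7q^{8/3}} .
\label{boundA}
\end{equation}

\medskip
To prove this, set $\ell_r(\lambda)=e^{-(1-\lambda)g\bar\tau}L_r(\lambda\bar\tau)$. The right-hand side of (\ref{solution}) becomes $q^{2(1-\lambda)}\sum_r\phi(r)\ell_r(\lambda)$. Condition (\ref{growth}) gives
\[
\ell_r(1)\ge\ell_r(\tfrac12)\ge\ell_r(0)\ge\ell_r(-\tfrac13)\ge0 .
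\]
This list of four numbers is thus a non-negative combination of $(1,0,0,0)$, $(1,1,0,0)$, $(1,1,1,0)$ and $(1,1,1,1)$. Consequently $H$, $A$ and $E$ are non-negative combinations, with the same coefficients, of the four partial sums of
\begin{equation}
\begin{array}{l}
H_r=1+8\phi_8(r)\,q+20\phi_{10}(r)\,q^2+27\phi_{27}(r)\,q^{8/3},\\[2pt]
A_r=1+\frac43\phi_8(r)\,q+0\cdot q^2+7\phi_{27}(r)\,q^{8/3},\\[2pt]
E_r=1+8\phi_8(r)\,q+0\cdot q^2-33\phi_{27}(r)\,q^{8/3}.
\end{array}
\label{sums}
\end{equation}
For $q\le1/6$ all partial sums of $A_r$ and $E_r$ are at least $7/15$. Each of $H/E$ and $H/A$ is therefore a weighted mean of twenty explicit ratios, four for each $r$. The smallest and largest of these are the limits in (\ref{boundE}) and (\ref{boundA}). The comparison is made in the Appendix.

It remains to include histories in which a leg is a quark or antiquark at some stage. Each branching is covariant under color rotations of its own leg, and the soft term is proportional to the Casimir of these rotations. The representation carried by a leg of the density matrix is therefore conserved. For a quark it lies in $3\otimes\bar3=1\oplus8$. Such histories have zero trace with $\phi_{10}$ and $\phi_{27}$. By (\ref{identity}), they add the same non-negative amount to $H$ and to $E$. This moves $H/E$ towards 1, which completes the proof.

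Both upper limits are attained in the gluon cascade. A singlet input proportional to a power of $x_1x_2$ has $L_1(\tau)\propto e^{-g\tau}$ for the appropriate $g$, and gives the full sums $H_1,A_1,E_1$.

\subsection{Optimality}

The model dependence is of order $q$ in (\ref{single}) and of order $q^2$ in (\ref{calib}). No other use of the lowest order dijet cross-sections can reduce this order further. Consider the inputs
\[
f_r=d_r\,[1+\eta\,\phi_{10}(r)]\,(x_1x_2)^{-2},\qquad -1\le\eta\le\tfrac52 .
\]
They are non-negative, and their $L_r$ are constant by momentum conservation, so that $g=0$. With the weights $d_r$, the vector $\phi_{10}$ is orthogonal to $1$, $\phi_8$ and $\phi_{27}$, and has squared norm $16/5$. By (\ref{solution}) and (\ref{expand}), $A$ and $B$ are independent of $\eta$, while
\begin{equation}
H\propto1+\eta\,q^2 .
\end{equation}

Quark jets do not help. The color operator for $gg\to Q\bar Q$ is a combination of $P_1+\frac5{16}P_{8_s}$ and $P_{8_a}$, and both are orthogonal to $\phi_{10}$. Quark-initiated channels are blind to $\phi_{10}$ by the argument above. These inputs thus have identical dijet cross-sections for all flavours and angles, while their Higgs rates differ at order $q^2$.

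\subsection{Higgs boson with a hard jet}

The amplitude for $gg\to Hg$ is proportional to $f^{abc}$, so its color operator is $\hat B$. Its cross-section is the usual color averaged one, multiplied by the luminosity
\begin{equation}
B=\frac{8}{9\pi\alpha_s^2}\;\frac{D(c)-D(0)}{c^2},
\end{equation}
taken at the mass and rapidity of the Higgs plus jet system. For this subprocess the lowest order calibration has no remainder for any color state, and condition (\ref{growth}) is not needed.

\section{Parameter dependence of the calibration}
\label{param}

\subsection{Starting scale and shape of the input}

With one-loop running, $\alpha_s(k)=2\pi/(\beta_0\,l_k)$ and $l_k=\ln(k/\Lambda)$, the integrals (\ref{S}) are
\begin{equation}
\bar\tau=\frac2{\beta_0}\ln\frac{l_\mu}{l_{Q_0}},\qquad
S=\frac{24}{\beta_0}\left[l_\mu\ln\frac{l_\mu}{l_{Q_0}}-l_\mu+l_{Q_0}\right].
\end{equation}
We take $\beta_0=23/3$, $\alpha_s(M_Z)=0.118$ and $M=125$ GeV. For $Q_0=1.5$ GeV this gives $S=5.0$ and $\bar\tau=0.21$. Table \ref{tab1} shows the resulting bounds.

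\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
$Q_0$ (for $g=0$)&$S-g\bar\tau$&$q$&$H/A$ (one angle)&$H/E$ (two angles)\\ \hline\hline
1 GeV&6.8&0.033&0.91 -- 1.43&0.99 -- 1.02\\
1.5 GeV&5.0&0.082&0.77 -- 2.02&0.95 -- 1.09\\
2 GeV&4.0&0.135&0.61 -- 2.63&0.88 -- 1.22\\ \hline
\end{tabular}
\caption{The bounds (\ref{boundA}) and (\ref{boundE}) over all color states. Without radiation, $H/A$ ranges from 0 to 6.}
\label{tab1}
\end{center}
\end{table}

A power $x^{-N}$ with $N>1$ is an eigenfunction of $\cP$, with eigenvalue
\[
\gamma(N)=\int_0^1dz\,(z^{N-1}-z)\,P_{gg}(z).
\]
This is non-negative for $N\le2$. Hence $g=0$ holds for every positive superposition of powers $x_1^{-N_1}x_2^{-N_2}$ with $1<N_i\le2$, chosen independently for each $r$. Regge behaviour with a Pomeron intercept $1+\epsilon$ has $N=1+2\epsilon$. This is well inside the range for both $\epsilon=0.08$ \cite{bpr} and $\epsilon=0.2$ \cite{cfh}.

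A cut on the proton momentum loss steepens the input and may require $g>0$. At $Q_0=1.5$ GeV, the last row of Table \ref{tab1} covers $g\le4.7$. This allows the pure gluon luminosity to fall steadily by a factor 2.7 between $Q_0$ and $\mu$. For a given input, $g$ follows from ordinary DGLAP evolution. We have not evaluated it for fitted diffractive densities.

\subsection{Gluon polarization}
\label{spin}

We now drop assumption iii) for the single-angle calibration. After integration over azimuths, parity and rotations about the beam leave three spin states. They are $0^\pm=(|{++}\rangle\pm|{--}\rangle)/\sqrt2$ and $|J_z|=2$. Their helicity and linear polarization correlations are $(h,p)=(1,1)$, $(1,-1)$ and $(-1,0)$ respectively.

The Higgs boson couples only to $0^+$, so its rate is multiplied by $1+h+2p$. At $c=0$ the $J_z=0$ and $|J_z|=2$ dijet rates are in the ratio $8:1$, so $D(0)$ is multiplied by $1+\frac79h$.

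The correlations $h$ and $p$ evolve by (\ref{evol}) with the polarized kernels $\Delta P_{gg}$ and $\delta P_{gg}$, where
\[
P_{gg}-\Delta P_{gg}=\frac{6(1-z)^3}{z},\qquad P_{gg}-\delta P_{gg}=\frac{6(1-z)(1+z^2)}{z}.
\]
The second moments of these differences are $3/2$ and $7/2$. Take a gluon cascade with input proportional to $(x_1x_2)^{-2}$. The term with eigenvalue $\lambda$ in (\ref{sums}) is then multiplied by
\begin{equation}
1+h\,e^{-3\lambda\bar\tau}+2p\,e^{-7\lambda\bar\tau}\ \ \mbox{in }H_r,\qquad
1+\tfrac79\,h\,e^{-3\lambda\bar\tau}\ \ \mbox{in }A_r .
\end{equation}
Any joint color and spin state gives a weighted mean of the fifteen ratios in Table \ref{tab2}. The factor $H/A$ in (\ref{single}) then lies between 0.65 and 3.5. Without radiation it ranges from 0 to $27/2$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
State at $Q_0$&$1$&$8_s$&$8_a$&$10$&$27$\\ \hline\hline
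$0^+$&3.52&1.49&2.34&1.03&1.24\\
$0^-$&1.15&0.80&1.01&0.65&0.72\\
$|J_z|=2$&1.20&0.84&1.02&0.70&0.76\\ \hline
\end{tabular}
\caption{$H/A$ for polarized inputs proportional to $(x_1x_2)^{-2}$, with $Q_0=1.5$ GeV.}
\label{tab2}
\end{center}
\end{table}

\section{Testing and comparing models at the LHC}
\label{compare}

In the non-factorizable model \cite{bpr} the singlet constraint comes from a soft screening gluon. Within assumption ii), it should therefore be imposed at $Q_0$ and not at the hard vertex. For a power-law input, the enhancement of the Higgs to forward dijet ratio becomes
\begin{equation}
\frac{4H}{3A+B}=\frac{1+16q+20q^2+27q^{8/3}}{1+4q+3q^{8/3}} .
\end{equation}
The ratios of the partial sums increase term by term, so this is also an upper limit for any singlet gluon input obeying (\ref{growth}). It equals 8 at $q=1$. For the three rows of Table \ref{tab1} it equals 1.4, 1.9 and 2.4.

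The models can be told apart by the dijet shape alone, since $D(c)\propto3+(B/A)\,c^2$. The factorizable model has $B/A=1$, and a singlet at the hard vertex has $B/A=0$. A singlet at $Q_0$ does not lie between the two: Table \ref{tab3} gives $B/A=1.34$. The reason is that its first emission always leads to $8_a$.

The table also shows how (\ref{calib}) works. The states that give more Higgs bosons per dijet are those with a steeper dijet distribution.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
State at $Q_0$&uncorrelated&$1$&$8_s$&$8_a$&$10$&$27$\\ \hline\hline
$B/A$&1&1.34&1.04&1.20&0.91&0.97\\
$H/A$&1&2.02&1.06&1.49&0.80&0.92\\
$H/E$&1&1.09&0.97&0.98&1.03&0.99\\ \hline
\end{tabular}
\caption{Dijet slope and calibration factors for unpolarized gluon inputs proportional to $(x_1x_2)^{-2}$, with $Q_0=1.5$ GeV.}
\label{tab3}
\end{center}
\end{table}

\section{Advantages and limits of the calibration}
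\label{adv}

Formula (\ref{calib}) needs no extrapolation in energy or mass, no gap survival factor and no choice of color state. It applies in particular to an unknown mixture of the singlet and factorizable mechanisms. It does need a measurement of DPE dijets at $M=M_H$. We do not have one, and so we quote no absolute cross-section.

The intervals of Table \ref{tab1} bound the dependence on the soft model, not the total error. Higher order corrections to the hard processes are not included, and they are large for $gg\to H$. For the uncorrelated term they are the standard ones, used in \cite{gds}. For the octet term they would enter at order $\alpha_sq$, and we have not computed them.

The bracket in (\ref{calib}) is a difference. A common normalization error is not amplified, but for uncorrelated gluons a 1\% error on $D(c_*)/D(0)$ gives an 11.5\% error on the result. The dijet shape must therefore be known accurately, both in experiment and in theory. Moreover, $D$ refers to $gg\to gg$, so the other channels must be tagged or subtracted. The single-angle formula (\ref{single}) is less demanding, and its upper limit holds without this subtraction.

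Finally, (\ref{boundE}) assumes unpolarized partons. A helicity correlation would appear as a departure of $D(c)$ from linearity in $c^2$. A linear polarization correlation would not, and Table \ref{tab2} is what we can prove in its presence.

\section{Summary}
\label{summary}

We have related inclusive DPE Higgs boson production to dijet production without specifying the color state of the fusing gluons.
\begin{itemize}
\item The dijet rates at two angles determine the Higgs rate through (\ref{calib}), with the leading color correlation cancelled identically.
\item The remaining model dependence obeys (\ref{boundE}), which gives $0.95$--$1.09$ for $Q_0=1.5$ GeV and $g=0$. Its order, $q^2$, is the best that dijets allow.
\item For the same parameters, radiation reduces the factor 8 between the non-factorizable and factorizable models to at most 1.9. The dijet angular distribution distinguishes the two.
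\item For $gg\to Hg$ the lowest order dijet calibration is exact for every color state.
\end{itemize}

\section*{Appendix}

\subsection*{Hard cross-sections}

The color and spin averaged Higgs cross-section is \cite{spira}
\[
\hat\sigma=\frac{G_F\alpha_s^2|F|^2}{288\sqrt2\,\pi}\,M_H^2\,\delta(M^2-M_H^2).
\]
The amplitude is proportional to $\delta^{ab}$, so only one of the 64 color states contributes. This gives (\ref{higgs}).

For each helicity configuration, the tree amplitude for $gg\to gg$ is a color independent factor times \cite{zhu}
\[
\left(\frac1{\hat t}+\frac X{\hat u}\right)T_1\!\cdot\!T_2 ,
\]
where $X$ exchanges the two color indices. With $\hat t,\hat u=-\frac12M^2(1\mp c)$, the bracket has modulus $M^2/(\hat t\hat u)$ on symmetric states, and $c$ times this on antisymmetric states. The squared amplitude is thus proportional to
\[
\left(9,\ \tfrac94,\ \tfrac94c^2,\ 0,\ 1\right)=\tfrac9{32}\,(3\hat A+c^2\hat B).
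\]
The helicity weights are $M^8$ for $J_z=0$ and $\hat t^4+\hat u^4$ for $|J_z|=2$. The states $|{++}\rangle$ and $|{--}\rangle$ lead to different final helicities and do not interfere.

The normalization follows from the standard averaged cross-section,
\[
\frac{d\hat\sigma}{d\hat t}=\frac{9\pi\alpha_s^2}{2M^4}
\left(3-\frac{\hat u\hat t}{M^4}-\frac{\hat uM^2}{\hat t^2}-\frac{\hat tM^2}{\hat u^2}\right),
\quad\mbox{that is,}\quad
\frac{d\hat\sigma}{dc}=\frac{9\pi\alpha_s^2}{16M^2}\,\frac{(3+c^2)^3}{(1-c^2)^2}
\]
for $0\le c<1$. Replacing one factor $3+c^2$ by $3A+c^2B$ gives (\ref{dijet}).

For $gg\to Q\bar Q$, the symmetric color factor is $\{t^a,t^b\}=\frac13\delta^{ab}+d^{abc}t^c$. Its square, traced over quark colors, is $\frac83P_1+\frac56P_{8_s}$. The antisymmetric factor $[t^a,t^b]$ gives $\frac32P_{8_a}$.

\subsection*{Comparison of the partial sums}

Let $q\le1/6$, so that $1.8\,q<q^{2/3}<0.31$. For $H/E$, consider $\delta=(H_r/E_r-1)/q^2$. It vanishes for the first two partial sums. For the third and fourth it equals
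\[
\frac{20\phi_{10}}{1+8\phi_8q}\qquad\mbox{and}\qquad
\frac{20\phi_{10}+60\phi_{27}\,q^{2/3}}{1+8\phi_8q-33\phi_{27}\,q^{8/3}} .
\]
\begin{itemize}
\item For $r=1$ both are positive. The fourth is the larger, and it exceeds $(20+60q^{2/3})/(1+16q)>9$.
\item For $r=8_s$ both are negative. The third is the lower, and it equals $-8/(1+\frac85q)<-6.3$.
\item For $r=8_a$, $-6.2<\delta\le0$.
\item For $r=10$, $0<\delta\le4/(1-\frac{16}5q)<9$.
\item For $r=27$, $|\delta|<2$.
\end{itemize}
The extremes are therefore those of (\ref{boundE}).

For $H/A$ with $r=1$, each added term raises the ratio, and the second partial sum already exceeds $1+8q$. For $r=10$ all four ratios are at most 1. The second is the lowest, and it lies below $1-\frac83q$. For $r=8_s$, $8_a$ and $27$, all ratios lie between $1-2q$ and $1+8q$. The extremes are therefore those of (\ref{boundA}).

\begin{thebibliography}{99}
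\bibitem{bpr} M. Boonekamp, R. Peschanski, C. Royon, {\it Nucl. Phys.} {\bf B669} (2003) 277, hep-ph/0301244.
\bibitem{bl} A. Bialas, P.V. Landshoff, {\it Phys. Lett.} {\bf B256} (1991) 540.
\bibitem{cfh} B. Cox, J. Forshaw, B. Heinemann, {\it Phys. Lett.} {\bf B540} (2002) 263, hep-ph/0110173.
\bibitem{gds} M.B. Gay Ducati, G.G. Silveira, arXiv:1104.3458; M.B. Gay Ducati, M.M. Machado, G.G. Silveira, arXiv:1101.5605.
\bibitem{kmr1} V.A. Khoze, A.D. Martin, M.G. Ryskin, {\it Eur. Phys. J.} {\bf C23} (2002) 311, hep-ph/0111078.
\bibitem{kmr2} V.A. Khoze, A.D. Martin, M.G. Ryskin, hep-ph/0207313.
\bibitem{scet} K. Lee, S.T. Schindler, I.W. Stewart, arXiv:2508.10231; P.B. Aretz, K. Lee, S.T. Schindler, I.W. Stewart, arXiv:2607.07788.
\bibitem{ma} M. Mekhfi, X. Artru, {\it Phys. Rev.} {\bf D37} (1988) 2618.
\bibitem{mw} A.V. Manohar, W.J. Waalewijn, arXiv:1202.3794.
\bibitem{dfp} M. Diehl, F. Fabry, P. Pl\"o{\ss}l, arXiv:2310.16432, and references therein.
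\bibitem{ccc} M. Ciafaloni, P. Ciafaloni, D. Comelli, {\it Phys. Rev. Lett.} {\bf 84} (2000) 4810.
\bibitem{zakharov} B.G. Zakharov, arXiv:1806.04723.
\bibitem{acp} F. Arleo, F. Cougoulic, S. Peign\'e, arXiv:2003.06337.
\bibitem{cf} T.D. Coughlin, J.R. Forshaw, {\it JHEP} {\bf 01} (2010) 121, arXiv:0912.3280.
\bibitem{spira} M. Spira, A. Djouadi, D. Graudenz, P.M. Zerwas, {\it Nucl. Phys.} {\bf B453} (1995) 17.
\bibitem{zhu} D. Zhu, {\it Phys. Rev.} {\bf D22} (1980) 2266; C.J. Goebel, F. Halzen, J.P. Leveille, {\it Phys. Rev.} {\bf D23} (1981) 2682.
\end{thebibliography}

\end{document}
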